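\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ins}{\mathbin{\lrcorner}}

\title[Differential $K$-theory and targets of nearly minimal size]{Differential $K$-theory from Grassmannians and unitary groups of nearly minimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the differential $K$-theory of every manifold of dimension at most $n$, compact or not, consists of the Chern-Simons equivalence classes of maps into one fixed unitary group $U(N)$ in odd degree, and into $Gr(N,2N)\times\Z$ in even degree. The least possible $N$ is $2^{(n-2)/2}+O(n^3)$ in the first case and $2^{(n-3)/2}+O(n^3)$ in the second. Both targets thus have dimension asymptotic to $2^{n-2}$, and no manifold of dimension less than $2^{n-2}$ can take their place.
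\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Differential $K$-theory is a refinement of complex $K$-theory in which a class remembers a differential form representing its Chern character. It was constructed by Hopkins and Singer \cite{HS} and characterized axiomatically by Bunke and Schick \cite{BS}. In most models a differential form is part of the data of a cocycle. Simons and Sullivan \cite{SS} found that in even degree the form can be omitted, since every odd form is a Chern-Simons form modulo exact forms. Pingali and Takhtajan \cite{PT} sharpened this statement and extended it to non-compact manifolds. Odd degree models of the same kind were given in \cite{TWZ1} and \cite{HMSV}.

Tradler, Wilson and Zeinalian \cite{TWZ2} proved that, for compact $M$, the groups $\hat K^0(M)$ and $\hat K^{-1}(M)$ are the sets of Chern-Simons equivalence classes of maps from $M$ to $BU\times\Z$ and to the stable unitary group $U$. Schlarmann \cite{Sc} extended this to non-compact manifolds, using Banach manifolds as targets and imposing an additional stabilization relation. In all of these models the size of the matrices is unrestricted.

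The purpose of this paper is to find out how large the matrices have to be. For ordinary $K$-theory in dimension $n$, size about $n/2$ is enough. For differential $K$-theory the answer is exponential in $n$, and we determine it up to an additive polynomial error. Let $N^{-1}(n)$ and $N^0(n)$ be the least integers $N$ for which, respectively,
\[
\hat K^{-1}(M)=C^\infty(M,U(N))/CS,\qquad \hat K^0(M)=C^\infty(M,Gr(N,2N)\times\Z)/CS
\]
holds for all manifolds $M$ of dimension at most $n$. No compactness is assumed and no stabilization is allowed. The main result, Theorem \ref{thm:main}, is that for an absolute constant $C$ and all $n\ge2$,
\[
0\le N^{-1}(n)-2^{(n-2)/2}\le Cn^3,\qquad 0\le N^0(n)-2^{(n-3)/2}\le Cn^3 .
\]

In section 2 we fix notation, prove injectivity, and prove the lower bound. The latter is a count of jets, as in the theory of isometric immersions \cite{GR}: an exact form of a given parity depends on $2^{n-2}$ arbitrary functions.

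In section 3 we construct a linear space of matrices on which the Chern form vanishes identically, while its first variation is as non-degenerate as the size of the matrices permits. This is where the sharp size comes from. A related problem, on ordinary words in generic matrices, was solved by Klep and \v Spenko \cite{KS}. Here the products are antisymmetrized and are subject to trace conditions.

In section 4 we deform maps into this linear space so as to produce any Chern-Simons form. The general theory of inducing differential forms is due to Gromov \cite[3.4.1]{G}, following Nash \cite{N}. It was applied to universal closed forms by L\^e \cite{Le} and to Pontrjagin forms by Datta \cite{D1}, \cite{D2}. Gromov's regularity condition is imposed on whole tangent spaces, and in our situation it would force the target to have dimension at least $2^{n-1}$. We impose it on hyperplanes only. The equation is then underdetermined elliptic, and it can be solved by a contraction argument without loss of derivatives, in the spirit of G\"unther \cite{Gu}.

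\section{Differential $K$-theory and Finite Dimensional Targets}

Manifolds are smooth and second countable, and may have corners. Forms are real, $n\ge 2$ is an integer, and $*$ denotes $0$ or $-1$. We write $K^*$ for representable complex $K$-theory and $\hat K^*$ for the differential $K$-theory of \cite{HS}. Recall that there are natural maps $R$, $I$, $a$, where $R(x)$ is a closed form representing $ch(I(x))$ and $R\circ a=d$, and that the sequence
\begin{equation}\label{eq:exact}
K^{*-1}(M)\xrightarrow{ch}\Om^{*-1}(M)/Im(d)\xrightarrow{a}\hat K^*(M)\xrightarrow{I}K^*(M)\to0
\end{equation}
is exact. Degrees of forms are read modulo $2$ here. For a smooth homotopy $g_t$ one has \cite[Lemma 5.1]{BS}
\begin{equation}\label{eq:homotopy}
g_1^*x-g_0^*x=a\Big(\int_{t\in[0,1]}g_t^*R(x)\Big).
\end{equation}
We use nothing else about $\hat K$. The Chern character is normalized as in \cite{TWZ2}.

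\begin{defn}
Let $X_N^{-1}=U(N)$ and $X_N^0=Gr(N,2N)\times\Z$, where $Gr(N,2N)$ is the space of orthogonal projections $P$ of rank $N$ on $\C^N\oplus\C^N$. The base points are $1$ and $(P_0,0)$, with $P_0$ the projection to the first summand. The Chern forms are
\begin{align*}
Ch&=\sum_{j\ge0}\frac{(-1)^j}{(2\pi i)^{j+1}}\frac{j!}{(2j+1)!}\Tr(g^{-1}dg)^{2j+1}&&\text{on }X_N^{-1},\\
Ch&=k+\sum_{j\ge1}\frac1{(2\pi i)^jj!}\Tr\,P(dP)^{2j}&&\text{on }Gr(N,2N)\times\{k\}.
\end{align*}
For a smooth homotopy $g_t:M\to X_N^*$ put $CS(g_t)=\int_{t\in[0,1]}g_t^*Ch$. Two maps are \emph{$CS$-equivalent} if they are joined by a smooth homotopy whose $CS$-form is exact.
\end{defn}

The form $Ch$ is additive under the block sum $\oplus:X_N^*\times X_{N'}^*\to X_{N+N'}^*$. There is an involution $g\mapsto g^\perp$ of $X_N^*$ that fixes the base point and changes the sign of $Ch$. It is given by $g^{-1}$ in odd degree and by $(J(1-P)J,-k)$ in even degree, where $J$ exchanges the two summands.

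The standard maps $X_N^{-1}\to U$ and $X_N^0\to BU\times\Z$ are $2N$-connected. Hence
\begin{equation}\label{eq:stable}
[M,X_N^*]\cong K^*(M)\qquad\text{if }\dim M<2N.
\end{equation}
These maps define tautological classes in $K^*(X_N^*)$, whose Chern characters are represented by $Ch$.

\begin{defn}
Choose a lift $\hat u\in\hat K^*(X_N^*)$ of the tautological class with $R(\hat u)=Ch$. It exists by \eqref{eq:exact}. By \eqref{eq:homotopy}, there is a natural map
\[
\Phi:C^\infty(M,X_N^*)/CS\to\hat K^*(M),\qquad \Phi([g])=g^*\hat u.
\]
\end{defn}

\begin{rmk}
Our results hold for every choice of $\hat u$. The components of $X_N^*$ are compact, so one choice is the class of the standard map in the model of \cite{TWZ2}. With it, $\Phi$ takes block sums to sums, and for compact $M$ it is the map to that model induced by $X_N^{-1}\to U$ or $X_N^0\to BU\times\Z$.
\end{rmk}

\begin{lem}\label{lem:inj}
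If $\dim M+1<2N$, then $\Phi$ is injective.
\end{lem}
\begin{proof}
Suppose $g_0^*\hat u=g_1^*\hat u$. By \eqref{eq:stable} there is a smooth homotopy $g_t$ in $X_N^*$. By \eqref{eq:homotopy} and \eqref{eq:exact}, $CS(g_t)$ is closed and represents $ch(z)$ for some $z\in K^{*-1}(M)$.

Adding the suspension of $\pm z$ to the pullback of $[g_1]$, we obtain a class in $K^*(M\times S^1)$ which restricts to $[g_1]$ on $M$, and whose Chern character integrates over $S^1$ to $-ch(z)$. By \eqref{eq:stable}, applied to $M\times S^1$ and to $M$, it is represented by a smooth loop of maps $M\to X_N^*$ based at $g_1$. The $CS$-form of this loop represents $-ch(z)$. So the concatenation of $g_t$ with the loop has exact $CS$-form.
\end{proof}

\begin{lem}\label{lem:lower}
Let $M$ be a non-empty $n$-manifold, and let $\omega$ be any form on a manifold $X$ of dimension less than $2^{n-2}$. Then there is $x\in\hat K^*(M)$ such that $R(x)\ne g^*\omega$ for all smooth $g:M\to X$.
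\end{lem}
\begin{proof}
Choose coordinates $y_1,\dots,y_n$ centered at an interior point. Let $J$ run over the $2^{n-2}$ subsets of $\{2,\dots,n\}$ with $|J|+1\equiv *\pmod 2$. The $r$-jets at $0$ of the coefficients of $dy_1\wedge dy_J$ in $g^*\omega$ are a smooth function of the $(r+1)$-jet of $g$. This is a map from a manifold of dimension $\binom{n+r+1}{n}\dim X$ to a vector space of dimension $\binom{n+r}{n}2^{n-2}$. For large $r$ the first number is the smaller one, so the map misses some collection of polynomials $f_J$. Take $x=a(\eta)$, where $\eta$ equals $\sum_J(\int_0^{y_1}f_J)\,dy_J$ near $0$. The coefficient of $dy_1\wedge dy_J$ in $R(x)=d\eta$ is $f_J$ near $0$.
\end{proof}

\section{An Explicit Isotropic Subspace}\label{sec:alg}

Let $W$ be the tangent space of $X_N^*$ at the base point. For $*=-1$ we identify $W$, after division by $i$, with the Hermitian operators on $E=\C^N$, and we put $\gamma=1$. For $*=0$ we grade $E=\C^{2N}$ by $\gamma=2P_0-1$, and $W$ is the space of odd Hermitian operators. We call these the \emph{ungraded} and the \emph{graded} case.

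Let $\DD$ be the set of $k\in\{1,\dots,n\}$ with $k+1\equiv*\pmod2$, and write $\Lambda^\DD=\bigoplus_{k\in\DD}\Lambda^k$. Let $\omega$ be the sum of the components of $Ch$ of degrees $k+1$, $k\in\DD$, and let $\omega^0$ be its value at the base point. A linear map $\theta$ into $W$ is a matrix of $1$-forms. The graded cyclicity of the trace gives, for $\xi\in W$,
\begin{equation}\label{eq:omega}
\theta^*\omega^0=\sum_{k\in\DD}c_k\Tr(\gamma\theta^{k+1}),\qquad
\theta^*(\xi\ins\omega^0)=\sum_{k\in\DD}(k+1)c_k\Tr(\gamma\xi\theta^k),
\end{equation}
with constants $c_k\ne0$.

\begin{defn}\label{defn:regular}
A linear map $\theta:\R^{n-1}\to W$ is \emph{regular} if $\xi\mapsto\theta^*(\xi\ins\omega^0)$ maps $W$ onto $\Lambda^\DD(\R^{n-1})^*$. A subspace $V\subset W$ is \emph{admissible} if $\omega^0|_V=0$ and the non-regular maps form a subset of codimension at least $2n$ in $Hom(\R^{n-1},V)$.
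\end{defn}

Put $e=n-2$ in the ungraded case and $e=n-3$ in the graded case. The goal of this section is the following.

\begin{prop}\label{prop:alg}
For $n\ge5$, there is $N\le2^{e/2}+O(n^3)$ such that $W$ has an admissible subspace. The implied constant is absolute.
\end{prop}

\subsection{Layered systems}
Let $H$ be a finite dimensional complex vector space, whose elements we regard as $1$-forms, and let $\Lambda H$ be its exterior algebra.

\begin{defn}
A \emph{layered system} consists of a finite set of \emph{vertices}, divided into layers $0,1,\dots,L$, together with the following data. Let $E$ have an orthonormal basis $e_p$ indexed by the vertices. Each vertex $p$ outside layer $0$ carries a covector $\lambda_p$ and a vector $w_p$, both supported on the earlier layers, and a form $\beta_p\in H$. We put
\[
\theta=\sum_p\beta_p\,(w_pe_p^*+e_p\lambda_p),\qquad\Theta=\sum_{k\ge0}\theta^k .
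\]
In the graded case each vertex has a parity, each layer has equally many vertices of each parity, and $\lambda_p$, $w_p$ are supported on vertices of parity opposite to that of $p$. The \emph{size} of a layer or a system is its number of vertices in the ungraded case, and its number of even vertices in the graded case.

The \emph{graded span} of a subset of $\Lambda H$ is the span of the even and odd parts of its elements. A system is \emph{full} if the graded span of the entries of $\Theta$ is $\Lambda H$.
\end{defn}

Fullness is a Zariski open condition on the data.

\begin{lem}\label{lem:layer}
Suppose a layer is added to a system, changing $\Theta$ to $\Theta'$. For an old covector $\mu$, an old vector $f$, and new vertices $p,q$, we have
\begin{align*}
\mu\Theta'f&=\mu\Theta f,& \mu\Theta'e_q&=(\mu\Theta w_q)\beta_q,\\
e_p^*\Theta'f&=\beta_p(\lambda_p\Theta f),& e_p^*\Theta'e_q&=\delta_{pq}+\beta_p(\lambda_p\Theta w_q)\beta_q .
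\end{align*}
Consequently, in any layered system the diagonal entries of $\theta^k$ vanish for $k\ge1$.
\end{lem}
\begin{proof}
The row and the column of a new vertex $p$ are multiples of $\beta_p$. When a power of the new matrix is expanded as a sum over sequences of vertices, a term with $p$ as an intermediate vertex therefore contains $\beta_p\wedge\beta_p=0$. This gives the formulas. They show that the old diagonal entries of $\Theta$ are unchanged and that the new ones equal $1$.
\end{proof}

\subsection{A full system}
From now on $\dim H=n-1$ and $n\ge5$, so that $e\ge2$. We will see that one layer can double the size of a system while absorbing two more generators of $\Lambda H$. Since $2^{e/2}$ need not be a power of $2$, we run several such doublings at once, and the next lemma fits them together.

Write $r=\lceil2^{e/2}\rceil$ in base $2$ with digits $1$ and $2$. That is,
\[
r=2^{k_1}+\dots+2^{k_s},
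\]
where the $k_i$ lie in $\{0,\dots,m\}$ and take each of these values once or twice. From $2^{m+1}-1\le r<2^{e/2}+1$ we get $2m\le e$, and so $s\le e+2$. Choose a basis of $H$ consisting of $x_1,\dots,x_m$, $y_1,\dots,y_{e-m}$, and one (ungraded) or two (graded) further elements. Let $\Lambda_0$ be the algebra generated by the further elements. For $0\le\ell\le m$, let $\Lambda_{ij}^\ell$ be the unital algebra generated by
\[
\{x_t:\ell<t\le\max(k_i,k_j)\}\cup\{y_t:\ell<t\le\min(k_i,k_j)\}.
\]

\begin{lem}\label{lem:boxes}
There are monomials $z_{ij}$ in the $x_t$ and $y_t$, for $1\le i,j\le s$, such that $\sum_{i,j}z_{ij}\Lambda_0\Lambda_{ij}^0=\Lambda H$.
\end{lem}
\begin{proof}
Identify the monomials in the $x_t$ and $y_t$ with the integer points of $[0,2^m)\times[0,2^{e-m})$, reading the exponents as binary digits, lowest first. We must cover this grid by dyadic boxes, one of width $2^{\max(k_i,k_j)}$ and height $2^{\min(k_i,k_j)}$ for each pair $(i,j)$. The corners of the boxes will be the $z_{ij}$.

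We place the boxes disjointly, in order of decreasing height, and stop if the grid is covered. Just before the boxes of height $2^k$ are placed, the uncovered set will consist of whole dyadic bands of height $2^k$ and at most two partial bands. Each partial band is uncovered along a terminal segment whose length is a multiple of $2^{k+1}$ less than $2^m$. This holds for $k=m$, because $e-m\ge m$.

Such a segment is a disjoint union of dyadic intervals of distinct lengths $2^{k'}$ with $k<k'<m$. For each such $k'$ there are at least two boxes of width $2^{k'}$ and height $2^k$, so we can complete the partial bands. We then place the other boxes of height $2^k$ from left to right, band by band, in order of decreasing width. This leaves no gaps. At most one partial band remains, and its uncovered length is a multiple of $2^k$. Halving the bands gives the required situation for $k-1$.

The total area of the boxes is $r^2\ge2^e$, so the grid is eventually covered. Unused boxes may be put anywhere.
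\end{proof}

\begin{lem}\label{lem:full}
There is a full layered system with $O(n)$ layers and of size at most $r+O(n^3)$.
\end{lem}
\begin{proof}
For $\ell=0,\dots,m$ we construct a system, disjoint index sets $G_1,\dots,G_s$, and a covector $\mu_p$ and a vector $f_p$ of $E$ for each index $p$. In the ungraded case $|G_i|=2^{\min(\ell,k_i)}$. In the graded case $\mu_p$ and $f_p$ are homogeneous of the same parity, and $G_i$ has this many indices of each parity. Let $\WW_{ij}$ be the graded span of the forms
\[
\phi_{pq}=\mu_p\Theta f_q,\qquad p\in G_i,\ q\in G_j.
\]
We require that
\begin{equation}\label{eq:span}
\sum_{i,j}\WW_{ij}\Lambda_{ij}^\ell=\Lambda H .
\end{equation}
For $\ell=m$ this implies that the system is full.

\emph{The case $\ell=0$.} A monomial $\alpha_k\cdots\alpha_1$ is the entry $e_{p_k}^*\Theta e_{p_0}$ of a chain of vertices $p_0,\dots,p_k$ in successive layers, with $\lambda_{p_t}=e_{p_{t-1}}^*$, $w_{p_t}=0$ and $\beta_{p_t}=\alpha_t$. Take a disjoint union of chains, and let the $\mu_p$ and $f_q$ be sums of their end covectors and initial vectors. In this way the $\phi_{pq}$ can be made arbitrary sums of monomials, subject in the graded case to having the parity determined by $p$ and $q$.

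In the ungraded case, $z_{ij}\Lambda_0$ is spanned by one even and one odd monomial, and we let the single entry of the block $(i,j)$ be their sum. In the graded case it is spanned by two even and two odd monomials, which we take as the four entries of the block. Then $\WW_{ij}=z_{ij}\Lambda_0$, and \eqref{eq:span} is Lemma \ref{lem:boxes}. This uses at most $4s^2$ chains, hence at most $n$ layers and $O(n^3)$ vertices. In the graded case we balance the layers by adding vertices with zero data.

\emph{The step from $\ell-1$ to $\ell$.} Call $i$ \emph{active} if $k_i\ge\ell$. A \emph{class} is an active $G_i$ in the ungraded case, and the even or the odd half of an active $G_i$ in the graded case. We add one layer, depending on parameters $\eps,T>0$. For each class $P$, it has a vertex for each $p\in P$ and one more vertex $o=o(P)$, with
\[
(\lambda_p,w_p)=(T\mu_p,Tf_p),\qquad(\lambda_o,w_o)=\Big(T\sum_{p\in P}\mu_p,\,0\Big).
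\]
Each new vertex $v$ is given the form $\beta_v=x_\ell+\eps t_vy_\ell$, where the $t_v$ are fixed distinct numbers. To each active $G_i$ we adjoin a second copy of each index $p$, with covector $T^{-1}(e_p^*+\eps e_o^*)$ and vector $T^{-1}e_p$. Put
\[
\psi_{pq}=\beta_p\phi_{pq}+\eps\beta_o\sum_{p'\in P}\phi_{p'q}\qquad(p\in P).
\]
By Lemma \ref{lem:layer}, the new block $(i,j)$ consists of the $\phi_{pq}$, together with the $\psi_{pq}$ if $i$ is active, the $\phi_{pq}\beta_q$ if $j$ is active, and the $\psi_{pq}\beta_q+T^{-2}\delta_{pq}$ if both are. Since \eqref{eq:span} is an open condition and $T$ can be taken large at the end, we may drop the term $T^{-2}\delta_{pq}$.

Suppose both $i$ and $j$ are active, and fix $q\in G_j$ and a class $P\subset G_i$. Modulo the span of the $\beta_q\phi_{p'q}$, we have
\[
\psi_{pq}\equiv\eps y_\ell\Big((t_p-t_q)\phi_{pq}+\eps(t_o-t_q)\sum_{p'\in P}\phi_{p'q}\Big),
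\]
and the same holds for even and odd parts separately. The matrix on $P$ that appears in the parentheses is invertible for small $\eps>0$. This is clear if $q\notin P$. If $q\in P$, then its row $q$ is a non-zero multiple of $(1,\dots,1)$, and subtracting this row from the others leaves the non-zero diagonal entries $t_p-t_q$. Hence the new graded span contains $\WW_{ij}$, $\beta_q\phi_{pq}$, $y_\ell\phi_{pq}$ and $y_\ell\beta_q\phi_{pq}$, with their even and odd parts. It therefore contains $\WW_{ij}\Lambda(x_\ell,y_\ell)$, a space independent of $\eps$.

If exactly one of $i,j$ is active, then as $\eps\to0$ the entries converge to a set with graded span $\WW_{ij}\Lambda(x_\ell)$. If neither is active, the block is unchanged. In each of the three cases, the factor gained by $\WW_{ij}$ is exactly the factor lost in passing from $\Lambda_{ij}^{\ell-1}$ to $\Lambda_{ij}^\ell$. By openness, \eqref{eq:span} holds for small $\eps$.

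The new layer has size $2^{\ell-1}+1$ for each active $i$. So these $m$ layers have total size $\sum_i(2^{k_i}-1+k_i)\le r+sm$.
\end{proof}

\subsection{Making the degenerate set small}
A few spare vertices in each layer turn one full system into a family in which failure has large codimension.

\begin{lem}\label{lem:spare}
Suppose there is a full system with layers of sizes $n_0,\dots,n_L$. Then, in the vector space of all data for layers of sizes $n_0,n_1+\kappa,\dots,n_L+\kappa$, the systems that are not full form an algebraic subset of codimension greater than $\kappa$.
\end{lem}
\begin{proof}
Call data on the enlarged layers up to $\ell$ \emph{completable} if one can add layers of sizes $n_{\ell+1},\dots,n_L$ so as to get a full system. This is a Zariski open condition. It holds for $\ell=0$, and for $\ell=L$ it means fullness. So it suffices to fix completable data up to layer $\ell-1$, and to show that the choices of layer $\ell$ which are not completable have codimension greater than $\kappa$.

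These choices form a closed subset $Z\subset Q^{n_\ell+\kappa}$. Here $Q$ is the vector space of data for one vertex, or in the graded case for one even and one odd vertex. By assumption, the layers of size $n_\ell$ that can be continued to a full system form a non-empty Zariski open set $O\subset Q^{n_\ell}$. A tuple having a subtuple in $O$ is completable. Indeed, we attach nothing to the $\kappa$ other vertices (or pairs), and by the proof of Lemma \ref{lem:layer} they then have no effect on the remaining entries of $\Theta$.

Suppose $Z$ has an irreducible component $Y$ of codimension at most $\kappa$. Adjoin the coordinates of the factors $Q$, one factor at a time, to the field $\C$ inside the function field of $Y$. The transcendence degree rises by less than $\dim Q$ at no more than $\kappa$ steps. The coordinates of the other factors, of which there are at least $n_\ell$, are algebraically independent on $Y$. Thus some projection $Y\to Q^{n_\ell}$ is dominant, and its image meets $O$. This is a contradiction.
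\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
Apply Lemma \ref{lem:spare} with $\kappa=2n$ to the system of Lemma \ref{lem:full}, taking $H=(\C^{n-1})^*$. The resulting size is $N\le2^{e/2}+O(n^3)$. By the theorem on dimensions of fibers, for $(\lambda_p,w_p)_p$ in a non-empty Zariski open set, the tuples $(\beta_p)_p$ for which the system is not full have codimension at least $2n$. The locus $\lambda_p=w_p^*$ is a real form of the space of all $(\lambda_p,w_p)_p$, so it is Zariski dense. We may therefore fix such a point with $\lambda_p=w_p^*\ne0$ for all $p$.

Let $V\subset W$ be the real span of the linearly independent operators $w_pe_p^*+e_pw_p^*$. Linear maps $\theta$ from a real vector space to $V$ are exactly the layered systems with these $\lambda_p,w_p$ and with real forms $\beta_p$. Since $\gamma$ is diagonal, Lemma \ref{lem:layer} and \eqref{eq:omega} show that $\omega^0|_V=0$.

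The complexification of $W$ consists of all operators, or of all odd operators in the graded case. By \eqref{eq:omega}, the complexified image of $\xi\mapsto\theta^*(\xi\ins\omega^0)$ is thus the span of the entries of $\sum_{k\in\DD}(k+1)c_k\theta^k$. These arise from the even parts of the entries of $\Theta$, or the odd parts in the graded case, by rescaling each degree and discarding degree $0$. So a full $\theta:\R^{n-1}\to V$ is regular. Finally, the real points of a complex algebraic set have real dimension at most its complex dimension.
\end{proof}

\section{Constructing Chern-Simons Forms}

Our goal in this section is to produce every form as a $CS$-form, modulo exact forms, without enlarging the matrices of section \ref{sec:alg} by more than $O(n)$. We begin with an outline.

A small map into an admissible subspace has vanishing $CS$-form to leading order, and for a suitable such map the linearized equation is elliptic. Two difficulties remain. First, ellipticity gives solvability only up to a smoothing error. We remove this error using an auxiliary block of size $n$, which acts on a fine net of disjoint balls. Second, a perturbation argument reaches only small forms. But a form of positive degree becomes small when the metric is enlarged, so it is enough to have estimates that do not depend on the scale.

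For a closed form $\omega$ on a ball centered at the origin of a vector space, the \emph{radial primitive} $\sigma$ is defined by $f^*\sigma=\int_{t\in[0,1]}(tf)^*\omega$. Definition \ref{defn:regular} makes sense for the value $\omega^0$ at the origin of any form with components in degrees $k+1$, $k\in\DD$.

\begin{prop}\label{prop:an}
Let $\omega$ and $\omega'$ be closed forms, with components in degrees $k+1$, $k\in\DD$, on balls $B\subset W$ and $B'\subset W'$ in finite dimensional vector spaces. Let $\sigma$ and $\sigma'$ be their radial primitives. Suppose that $W$ has an admissible subspace $V$, and that each of these components of $\omega'$ is non-zero at the origin. Then for every $n$-manifold $M$ and every section $\eta$ of $\Lambda^\DD T^*M$ there are smooth maps $f:M\to B$ and $f',f'':M\to B'$ such that
\[
f^*\sigma+f'^*\sigma'-f''^*\sigma'-\eta\quad\text{is exact.}
\]
\end{prop}

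The proof occupies the next three subsections. We may assume that $M$ has no boundary, by embedding it as a closed subset of an $n$-manifold without boundary and extending $\eta$.

\subsection{Bounded geometry}
A metric has \emph{bounded geometry} if its injectivity radius is bounded below and all covariant derivatives of its curvature are bounded. A section is \emph{$C^\infty$-bounded} if it and each of its covariant derivatives are bounded. The first lemma is a variant of a theorem of Greene \cite{Gr}.

\begin{lem}
There is a metric $g$ of bounded geometry on $M$ in which $\eta$, $\nabla\eta$ and $\nabla^2\eta$ are bounded.
\end{lem}
\begin{proof}
Embed $M$ properly in $\R^q$, and let $g_0$ be the induced metric. As $t\to0$, the map $y\mapsto t^{-1}(\exp_x(ty)-x)$ on the unit ball of $T_xM$ converges in $C^\infty$ to the inclusion. The pullback of $\eta$ by $y\mapsto\exp_x(ty)$ converges to $0$, since $0\notin\DD$. Both limits are locally uniform in $x$. Take an exhaustion of $M$ by compact sets, and control $j$ derivatives outside the $j$-th set. This gives a positive continuous function $h$ such that, for $t\le h(x)$, these maps are embeddings $C^1$-close to the inclusion, their derivatives of each order are bounded independently of $x$ and $t$, and the pulled back forms are bounded in $C^2$.

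Let $\rho$ be a small constant multiple of the regularized distance \cite[Ch.~VI, Theorem 2]{St} to the graph of $h$ in $\R^{q+1}$, restricted to $\R^q\times\{0\}$. It is smooth and positive, $\rho\le h$ on $M$, and $|\partial^j\rho|\le C_j\rho^{1-j}$ with $C_1\le1/4$. In the chart $y\mapsto\exp_x(\rho(x)y)$, the function $\rho/\rho(x)$ lies between $1/2$ and $2$ and has uniformly bounded derivatives. So in these charts $g=\rho^{-2}g_0$ is uniformly equivalent to the Euclidean metric and has uniformly bounded derivatives of each order. Both claims follow.
\end{proof}

To treat all scales at once, we work on the disjoint union
\[
\tilde M=\bigsqcup_{j\ge1}(M,j^2g),
\]
which again has bounded geometry. On the $j$-th copy, $\eta$ has $C^2$-norm $O(1/j)$.

\begin{lem}\label{lem:u}
There are a $C^\infty$-bounded map $u:\tilde M\to V$ and a constant $c>0$ such that the bundle map
\[
L:\tilde M\times W\to\Lambda^\DD T^*\tilde M,\qquad L\xi=u^*(\xi\ins\omega^0),
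\]
satisfies $|L^*\phi|\ge c|\phi|$ whenever $\phi\in\Lambda^\DD(\zeta^\perp)$ for some covector $\zeta\ne0$.
\end{lem}
\begin{proof}
Let $Z\subset Hom(\R^n,V)$ be the set of maps whose restriction to some hyperplane is not regular. It is closed, semialgebraic and $GL_n(\R)$-invariant, and its codimension is at least $2n-(n-1)>n$. Regularity of $du$ on $\ker\zeta$ means that $L^*$ is injective on $\Lambda^\DD(\zeta^\perp)$. By compactness, it therefore suffices to find a $C^\infty$-bounded $u$ such that $du$ stays a positive distance away from $Z$.

Let $D\subset\R^n$ be a closed ball. We claim that, given $C,\delta>0$, there is $\tau>0$ with the following property: for each $F:D\to Hom(\R^n,V)$ with supremum and Lipschitz constant at most $C$, there is $A\in Hom(\R^n,V)$ with $|A|\le\delta$ such that $F(D)+A$ has distance at least $\tau$ from $Z$. Otherwise the Arzel\`a-Ascoli theorem gives a Lipschitz map $F$ for which the whole $\delta$-ball lies in $Z-F(D)$. This set has measure zero, since $Z$ has codimension greater than $n$.

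We now use a coloring argument, familiar from quantitative transversality \cite{Do}. Fix $r_0$ less than a third of the injectivity radius, and a maximal $r_0$-separated set in $\tilde M$. Color it with finitely many colors, so that points of the same color are more than $4r_0$ apart. Start from $u=0$, and treat the colors in turn. At each point of the current color, add to $u$ a map $\chi(y)Ay$ in normal coordinates, where $\chi$ is a fixed cutoff equal to $1$ near $\{|y|\le r_0\}$ and supported in $\{|y|<2r_0\}$. Choose $\delta$ so small that the distance from $Z$ achieved on the balls of the earlier colors is at worst halved, and choose each $A$ by the claim. The $r_0$-balls cover $\tilde M$, so the last step gives the required map.
\end{proof}

\subsection{The linear equation}
We use the uniform pseudodifferential calculus on manifolds of bounded geometry \cite[Appendix 1]{Sh}, \cite{Ko}, in which connectedness plays no role. Its operators have kernels supported within a bounded distance of the diagonal, and satisfy the usual symbol estimates uniformly in normal charts. They form an algebra. The \emph{smoothing} operators, those of order $-\infty$, have $C^\infty$-bounded kernels. A uniformly elliptic differential operator with $C^\infty$-bounded coefficients has a two-sided inverse modulo smoothing operators.

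Fix $0<\alpha<1$, and let $C^{k,\alpha}$ denote the uniform H\"older spaces on $\tilde M$. An operator of order $-2$ is bounded from $C^{0,\alpha}$ to $C^{2,\alpha}$, by the local estimates in \cite[Ch.~13, \S8]{T}. Let $\EE$ be the Banach space of sections $\phi$ of $\Lambda^\DD T^*\tilde M$ such that both $\phi$ and $d\phi$ lie in $C^{0,\alpha}$. A form that is not smooth will be called exact if it is $d$ of a current. For smooth forms this agrees with the usual notion, by de Rham's theorem.

Consider the operator
\[
\mathcal A=dLL^*d^*+d^*d
\]
on forms with components in degrees $k+1$, $k\in\DD$. Its principal symbol at $\zeta$ has quadratic form $|L^*(\zeta\ins v)|^2+|\zeta\wedge v|^2$. Since $\zeta\ins v\in\Lambda^\DD(\zeta^\perp)$, Lemma \ref{lem:u} shows that $\mathcal A$ is uniformly strongly elliptic. Let $G$ be a parametrix.

\begin{lem}\label{lem:param}
The operator $dGd$ is smoothing, and
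\begin{equation}\label{eq:param}
1=LL^*d^*Gd+dY+S
\end{equation}
on sections of $\Lambda^\DD T^*\tilde M$, where $Y$ is pseudodifferential and $S$ is smoothing.
\end{lem}
\begin{proof}
Write $\equiv$ for equality modulo smoothing operators, and let $G_0$ be a parametrix of the Hodge Laplacian $\Delta$. We have $\Delta dGd=dd^*dGd=d\mathcal AGd\equiv0$, so $dGd\equiv0$. Put $\Pi=1-LL^*d^*Gd$. Then $d\Pi\equiv d^*dGd\equiv0$. Hence $\Delta dG_0\Pi\equiv0$, and so $dG_0\Pi\equiv0$. Finally $\Pi\equiv\Delta G_0\Pi\equiv d(d^*G_0\Pi)$.
\end{proof}

\begin{lem}\label{lem:linear}
There is a $C^\infty$-bounded map $u':\tilde M\to W'$ with the following property, where $L'\xi'=u'^*(\xi'\ins\omega'^0)$. There are bounded linear maps $\phi\mapsto v(\phi)$ from $\EE$ to $C^{2,\alpha}$, and $\phi\mapsto\xi'(\phi)$ from $\EE$ to $C^{1,\alpha}$, such that $dv(\phi)$ and $\xi'(\phi)$ are smooth and
\[
LL^*d^*v(\phi)+L'\xi'(\phi)-\phi\quad\text{is exact.}
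\]
\end{lem}
\begin{proof}
The forms $A^*(\xi\ins\omega'^0)$, with $A\in Hom(\R^n,W')$ and $\xi\in W'$, span $\Lambda^\DD(\R^n)^*$. Indeed, their span is $GL_n(\R)$-invariant, so it is the sum of some of the irreducible summands $\Lambda^k$, and by hypothesis it has a non-zero component in each degree $k\in\DD$. Choose a basis $b_i=A_i^*(\xi_i\ins\omega'^0)$.

For small $\varrho>0$, take a maximal $\varrho$-separated set $\{p_\nu\}$ in $\tilde M$, with Voronoi cells $C_\nu$. The cell $C_\nu$ lies between the balls of radii $\varrho/2$ and $\varrho$ about $p_\nu$. Choose disjoint closed balls $D_i\subset\{|y|<\varrho/2\}$ in $\R^n$, and smooth functions $\chi_i\ge0$ supported in $D_i$ with integral $1$. Using normal coordinates $y$ at each $p_\nu$, let $u'$ be a fixed smooth map that is supported in $\{|y|<\varrho/2\}$ and equals $A_iy$ near $D_i$.

For a bounded continuous form $\phi$, write $\phi=\sum_i\phi_ib_i$ on $C_\nu$, and define on $C_\nu$
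\[
Q\phi=\sum_i\Big(\int_{C_\nu}\phi_i\,dy\Big)\chi_i\xi_i,\qquad
T\phi=L'Q\phi=\sum_i\Big(\int_{C_\nu}\phi_i\,dy\Big)\chi_ib_i .
\]
These are smooth, and $Q$ and $T$ are bounded from $C^0$ to every $C^k$. On each cell, the coefficients of $\phi-T\phi$ have integral zero and $L^1$-norm at most $C\|\phi\|_{C^0}\mathrm{vol}(C_\nu)$. The kernel of $S$ and its derivatives vary by $O(\varrho)$ across a cell. Therefore
\[
\|S(1-T)\phi\|_{C^2}\le C\varrho\|\phi\|_{C^0},
\]
with $C$ independent of $\varrho$. Fix $\varrho$ so that $S(1-T)S$ has norm at most $1/2$ on $\EE$.

Given $\phi\in\EE$, put $\psi=(1-S(1-T)S)^{-1}\phi$ and $\psi'=(1-T)S\psi$, so that $\phi=\psi-S\psi'$ and $S\psi=TS\psi+\psi'$. Applying \eqref{eq:param} to $\psi$ and then to $\psi'$, we obtain
\[
\phi=LL^*d^*Gd(\psi+\psi')+TS\psi+dY(\psi+\psi').
\]
Take $v(\phi)=Gd(\psi+\psi')$ and $\xi'(\phi)=QS\psi$. The form $dv(\phi)$ is smooth by Lemma \ref{lem:param}.
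\end{proof}

\subsection{The nonlinear equation}

\begin{proof}[Proof of Proposition \ref{prop:an}]
Let $m_\eps$ denote multiplication by $\eps$, and let $\sigma_k$ be the component of $\sigma$ of degree $k$. Put
\[
\sigma^\eps=\sum_{k\in\DD}\eps^{-k-1}m_\eps^*\sigma_k,\qquad\omega^\eps=d\sigma^\eps,
\]
and define $\sigma'^\eps$ and $\omega'^\eps$ likewise. Since $\sigma$ vanishes at the origin, these forms extend smoothly to $\eps=0$, where $\sigma^0$ is the radial primitive of the constant form $\omega^0$. For $(\xi,\xi')$ in the unit ball of $C^{1,\alpha}$ and small $\eps\ge0$, set
\[
\Psi_\eps(\xi,\xi')=(u+\xi)^*\sigma^\eps+(u'+\xi')^*\sigma'^\eps-u'^*\sigma'^\eps .
\]
The form $d\Psi_\eps$ is given by the same expression with $\omega$ in place of $\sigma$. So $\Psi_\eps$ and $d\Psi_\eps$ are both smooth functions of the $1$-jets of $\xi$ and $\xi'$, and $\Psi_\eps$ is a smooth map into $\EE$, depending smoothly on $\eps$. Since $u$ takes values in $V$, we have $\Psi_0(0)=0$. By Cartan's formula, $D\Psi_0(0)(\xi,\xi')$ differs from $L\xi+L'\xi'$ by an exact form.

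Let $\mathcal R\phi=(L^*d^*v(\phi),\xi'(\phi))$, which is a bounded linear map from $\EE$ to $C^{1,\alpha}$. By Lemma \ref{lem:linear}, $D\Psi_0(0)\mathcal R\phi-\phi$ is exact. The map
\[
\mathcal N_\eps(\phi)=\Psi_\eps(\mathcal R\phi)-D\Psi_0(0)\mathcal R\phi
\]
has $\|\mathcal N_\eps(0)\|=O(\eps)$, and it has Lipschitz constant $O(\delta+\eps)$ on the ball of radius $\delta$ in $\EE$. Fix a small $\delta$, and then a much smaller $\eps>0$.

Let $\tilde\eta$ be equal to $\sum_k\eps^{-k-1}\eta_k$ on the $j$-th copy of $M$, and to zero on the other copies. Its norm in $\EE$ tends to zero as $j\to\infty$. So for large $j$, the map $\phi\mapsto\tilde\eta-\mathcal N_\eps(\phi)$ is a contraction of the $\delta$-ball. Let $\phi$ be its fixed point, and write $v=v(\phi)$ and $(\xi,\xi')=\mathcal R\phi$. Then
\begin{equation}\label{eq:solved}
\Psi_\eps(\xi,\xi')-\tilde\eta=D\Psi_0(0)\mathcal R\phi-\phi\quad\text{is exact.}
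\end{equation}

We check that $\xi$ is smooth. Apply $d$ to \eqref{eq:solved}. Since $\xi'$ and $dv$ are smooth, we find that
\[
(u+L^*d^*v)^*\omega^\eps+d^*dv
\]
is smooth. This is a second order system for $v\in C^{2,\alpha}$, depending smoothly on the $2$-jet of $v$. Its linearization has the principal symbol of $dL_1L^*d^*+d^*d$, where $L_1w=(u+\xi)^*(w\ins\omega^\eps)$. We have $|L_1-L|=O(\delta+\eps)$, so the system is strongly elliptic if $\delta$ and $\eps$ were chosen small enough. A $C^{2,\alpha}$ solution of a smooth elliptic system of second order is smooth \cite[\S6.8]{M}. Thus $v$ and $\xi$ are smooth.

Now restrict to the $j$-th copy of $M$, and take $f=\eps(u+\xi)$, $f'=\eps(u'+\xi')$ and $f''=\eps u'$. These map into $B$ and $B'$ because $\eps$ is small. Multiplying the degree $k$ component of \eqref{eq:solved} by $\eps^{k+1}$ gives the result.
\end{proof}

\subsection{Representing differential $K$-theory}
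Propositions \ref{prop:alg} and \ref{prop:an} combine as follows.

\begin{cor}\label{cor:CS}
There is $N_1\le2^{e/2}+O(n^3)$ such that, for every manifold $M$ of dimension at most $n$ and every $\eta\in\Om^{*-1}(M)$, there is a smooth homotopy $g_t:M\to X_{N_1}^*$, starting at the base point, for which $CS(g_t)-\eta$ is exact.
\end{cor}
\begin{proof}
Replacing $M$ by a product with a Euclidean space, and restricting afterwards, we may assume that $\dim M=n\ge5$. Let $N$ be as in Proposition \ref{prop:alg}. Identify neighborhoods of the base points of $X_N^*$ and $X_n^*$ with balls $B$ and $B'$ in their tangent spaces, by charts whose derivative at the origin is the identity. Let $\omega$ and $\omega'$ be the parts of $Ch$ of degrees $k+1$, $k\in\DD$. On $X_n^*$ each of these components is an invariant form with non-zero cohomology class, so it does not vanish at the base point.

Apply Proposition \ref{prop:an} to the part of $\eta$ of positive degree. The homotopy
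\[
(tf)\oplus(tf')\oplus(tf'')^\perp
\]
in $X_{N+2n}^*$ has the required $CS$-form in positive degrees. If $*=-1$, the remaining error is a function $h$. It is removed by one more block $e^{2\pi ith}\in U(1)$, whose $CS$-form is $h$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $n\ge2$.
\begin{enumerate}
\item For every manifold $M$ of dimension at most $n$, compact or not, $\Phi$ gives natural bijections
\begin{align*}
C^\infty(M,U(N))/CS&\cong\hat K^{-1}(M)&&\text{if }N\ge2^{(n-2)/2}+Cn^3,\\
C^\infty(M,Gr(N,2N)\times\Z)/CS&\cong\hat K^0(M)&&\text{if }N\ge2^{(n-3)/2}+Cn^3 .
\end{align*}
\item For every non-empty manifold $M$ of dimension $n$, the first map fails to be surjective if $N<2^{(n-2)/2}$, and the second fails to be surjective if $N<2^{(n-3)/2}$.
\end{enumerate}
\end{thm}
\begin{proof}
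Choose $C$ so that the inequalities in (1) imply $N\ge N_1+n$. Then $\Phi$ is injective by Lemma \ref{lem:inj}. Let $x\in\hat K^*(M)$. By \eqref{eq:stable}, $I(x)$ is represented by a smooth map $h:M\to X_n^*$. Let $g_0$ be the constant map to the base point of $X_{N-n}^*$. By \eqref{eq:exact},
\[
x-(h\oplus g_0)^*\hat u=a(\eta)
\]
for some form $\eta$. Corollary \ref{cor:CS} gives a homotopy $g_t$ in $X_{N-n}^*$ with $CS(h\oplus g_t)=CS(g_t)=\eta$ modulo exact forms. By \eqref{eq:homotopy}, $(h\oplus g_1)^*\hat u=x$. This proves (1).

We have $\dim X_N^{-1}=N^2$ and $\dim X_N^0=2N^2$, and $R(g^*\hat u)=g^*Ch$. So (2) follows from Lemma \ref{lem:lower}.
\end{proof}

\begin{rmk}
Two questions are left open. The first is the exact value of $N^*(n)$ within the window of width $Cn^3$. The second is the least rank needed in the model of \cite{SS}, where the bundle is not required to lie in a trivial bundle of twice its rank. Theorem \ref{thm:main} shows that rank $2^{(n-3)/2}+Cn^3$ suffices. The count in Lemma \ref{lem:lower}, applied to the $nN^2$ coefficients of a unitary connection of rank $N$, gives only $N\ge2^{(n-2)/2}/\sqrt n$.
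\end{rmk}

\end{document}
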